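# The critical regularity of boundary data in vectorial variational problems with linear growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the scalar least gradient problem and the non-parametric Plateau problem, every continuous Dirichlet datum is attained on a strictly mean convex domain. We show that this fails for systems, and that the critical Hölder exponent is $\frac12$.

For a class of radial integrands containing $|\xi|$ and $\sqrt{1+|\xi|^2}$, data in $C^\alpha$ with $\alpha>\frac12$ are attained continuously wherever the mean curvature is positive. In contrast, there is an explicit datum on the ball, lying in $C^\alpha$ for all $\alpha<\frac12$, which every minimizer misses at almost every boundary point. We also determine, in every dimension, exactly which spaces $W^{\alpha,p}$ consist of attained data.

## 1. Introduction

We study the Dirichlet problem
$$\min_{u\in W^{1,1}_{u_0}(\Omega,\mathbb R^n)}\int_\Omega F(|\mathrm Du|)\,\mathrm dx,\tag{1.1}$$
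where $\Omega\subset\mathbb R^d$, $F$ is convex with slope $1$ at infinity, and $|\cdot|$ is the Frobenius norm. The direct method only yields minimizers of the relaxed functional
$$\mathcal F(u)=\int_\Omega F(|\mathrm D^au|)\,\mathrm dx+|\mathrm D^su|(\Omega)+\int_{\partial\Omega}|u-u_0|\,\mathrm d\mathcal H^{d-1},\qquad u\in BV(\Omega,\mathbb R^n).\tag{1.2}$$
The question is when these take the boundary values $u_0$.

For $n=1$, the classical answer is that continuity of the datum and positive mean curvature of the boundary suffice. For the Plateau problem, $F(s)=\sqrt{1+s^2}$, this goes back to Jenkins and Serrin [16] and Miranda [20], and non-negative mean curvature is enough. For the least gradient problem, $F(s)=s$, it is due to Sternberg, Williams and Ziemer [22]. Extensions can be found in [8, 13, 14, 17]. The counterexamples of Baldo and Modica [4] and of Spradlin and Tamasan [21] have discontinuous data.

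The classical proofs rest on comparison principles, which are not available for $n\ge2$. For $F(s)=\sqrt{1+s^2}$, Beck and Schmidt [6] showed that vector-valued minimizers lie in $W^{1,1}$ and are unique up to constants. The first attainment theorem for systems is due to Meyer [18]. It covers data in $BV\cap L^2$ on uniformly convex parts of the boundary, for a class of integrands that also contains some anisotropic ones.

In the scalar case, [18] also treats $W^{\alpha,p}$ with $\alpha p\ge2$. That paper asks which regularity of the datum is optimal, and whether ellipticity of the integrand lowers it. To our knowledge, it was not known whether continuous data are attained for systems, even on a ball.

The purpose of this work is to answer these questions for systems with radial structure.

### 1.1 Precise set-up and main results

The following two assumptions are in force throughout.

**Assumption A1.** $\Omega\subset\mathbb R^d$, $d\ge2$, is a bounded connected open set with $C^2$ boundary, and $u_0\in L^1(\partial\Omega,\mathbb R^n)$.

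**Assumption A2.** $F:[0,\infty)\to\mathbb R$ is convex and non-decreasing, and $F(s)-s$ is bounded.

Besides the two model cases, A2 includes the Huber function and $(1+s^q)^{1/q}$ for $q>1$. We write $N$ for the inner normal and $H$ for the mean curvature, which is $d-1$ for the unit ball. A *minimizer* always means a minimizer of (1.2).

#### 1.1.1 Hölder continuous data

**Theorem 1.1.** *Let $n\ge1$ and let $x_0\in\partial\Omega$ satisfy $H(x_0)>0$. Suppose that $u_0\in C^\alpha$ near $x_0$ for some $\alpha>\frac12$. Then every minimizer $u$ satisfies*
$$\lim_{\rho\searrow0}\ \operatorname*{ess\,sup}_{\Omega\cap B_\rho(x_0)}|u-u_0(x_0)|=0 .$$

For the converse we identify $\mathbb C$ with $\mathbb R^2\times\{0\}\subset\mathbb R^n$ and set
$$\mathcal W(s)=\sum_{k\ge3}k\,2^{-k/2}e^{i2^ks}.$$
This function lies in $C^\alpha$ for every $\alpha<\frac12$.

**Theorem 1.2.** *Let $n\ge2$ and $u_0(x)=\varphi(x)+\mu\mathcal W(x_1)$, where $\varphi\in C^{1/2}(\partial\Omega,\mathbb R^n)$ and $\mu\in\mathbb R\setminus\{0\}$. Then the trace of every minimizer satisfies*
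$$u\ne u_0\qquad\mathcal H^{d-1}\text{-a.e. on }\{x\in\partial\Omega: N(x)\ne\pm e_1\}.$$

No assumption on the curvature or on the size of $\mu$ is made. On a strictly convex domain, the datum is thus lost almost everywhere. On every domain, the continuous data for which (1.1) has no solution, even in $BV$, are dense in $C^0(\partial\Omega,\mathbb R^n)$.

#### 1.1.2 Sobolev data

For $1\le p<\infty$ let
$$\alpha_*(p,d)=\begin{cases}\max\left(\frac12,\ \frac14+\frac1{2p}\right)&\text{if }d=2,\\[2pt] \max\left(\frac12,\ \frac1p\right)&\text{if }d\ge3.\end{cases}$$

**Theorem 1.3.** *Let $n\ge2$, $\alpha\in(0,1)$ and $p\in[1,\infty)$.*

**a)** *Let $U\subset\partial\Omega$ be relatively open with $H>0$ on $U$. If $u_0\in BV(U)$, or if $u_0\in W^{\alpha,p}(U)$ with $\alpha\ge\alpha_*(p,d)$, then every minimizer has trace $u_0$ on $U$.*

**b)** *If $\alpha<\alpha_*(p,d)$, there is a Hölder continuous $u_0\in W^{\alpha,p}(\partial\Omega,\mathbb R^n)$ which is not the trace of any minimizer.*

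Part a) follows from a pointwise criterion, Proposition 4.2. This criterion also covers data with modulus of continuity $o(\sqrt s)$. For the least gradient problem, this modulus is optimal.

**Theorem 1.4.** *Let $n\ge2$ and $F(s)=s$. There is a non-constant $u_0\in C^{1/2}(\partial\Omega,\mathbb R^n)$ for which all minimizers are constant.*

### 1.2 Further discussion

#### 1.2.1 Existence and uniqueness in $W^{1,1}$

**Corollary 1.5.** *Let $F(s)=\sqrt{1+s^2}$, $n\geq 2$ and $H>0$ on $\partial\Omega$. Then (1.1) has a solution for every $u_0\in W^{\alpha,p}(\partial\Omega,\mathbb R^n)$ if and only if $\alpha\ge\alpha_*(p,d)$. The solution is unique.*

*Proof.* For this integrand every minimizer lies in $W^{1,1}$ by [6, Cor. 1.13]. Problems (1.1) and (1.2) have the same infimum (see Section 3), so Theorem 1.3 applies. Uniqueness follows from strict convexity. ∎

#### 1.2.2 Comments on the optimality of the assumptions

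The thresholds do not depend on $F$. Within A2, ellipticity therefore does not lower them. The boundedness of $F(s)-s$ excludes the more strongly elliptic integrands of [5], for which smooth scalar data are attained without any condition on the sign of $H$.

Negative mean curvature is an obstruction already for smooth scalar data [16]. We do not treat rough data at points with $H=0$, or non-radial integrands. For $F(s)\neq s$ we leave the single endpoint space $C^{1/2}$ undecided.

### 1.3 Organisation of the paper

Sections 2 and 3 fix the notation and collect the basic properties of minimizers. Theorems 1.1 and 1.3 a) are proved in Section 4, using technical lemmata whose proofs are in Section 5. Theorems 1.2 and 1.3 b) are proved in Section 6, and Theorem 1.4 in Section 7.

## 2. Preliminaries and notation

We write $A\lesssim B$ if $A\le CB$ for a constant independent of the small scales and of the indices $j,k$. Boundary integrals are taken with respect to $\mathcal H^{d-1}$. For a vector or matrix $a$ we set $\hat a=a/|a|$, with $\hat0=0$. We refer to [2] for the theory of $BV$.

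Let $\mathfrak d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. It is $C^2$ near $\partial\Omega$, where we put $N=\nabla\mathfrak d$ and $H=-\Delta\mathfrak d$. We set $L_t=\{0<\mathfrak d<t\}$.

The function $\Phi(b)=\min(b,b^2)$ is comparable to the convex function $\sqrt{1+b^2}-1$. It therefore obeys the triangle and Jensen inequalities up to constants.

By A2, $F$ is $1$-Lipschitz and $F(s)-s$ is non-increasing. After adding a constant to $F$, we may assume that $F(s)-s$ tends to $0$ at infinity. Then $F(s)\ge s$, and
$$\omega(R):=2F(R/2)-R\searrow0\qquad\text{as }R\to\infty.$$

If $z\in L^\infty(\Omega,\mathbb R^{n\times d})$ is divergence-free with $|z|\le1$, then the Gauss–Green formula of [3] gives
$$\Big|\int_\Omega z:\mathrm D\psi\Big|\le\int_{\partial\Omega}|\psi|\qquad\text{for all }\psi\in W^{1,1}(\Omega,\mathbb R^n).\tag{2.1}$$

## 3. Minimizing sequences and the dual field

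We use the following standard facts; see [12] and [7, Appendices A, B]. Minimizers exist. Every minimizer $u$ is the $L^1$-limit of a sequence $u_j\in W^{1,1}_{u_0}(\Omega,\mathbb R^n)$ with $\mathcal F(u_j)\to\mathcal F(u)$.

We fix such $u$ and $u_j$, and write $\xi=\mathrm Du_j$. The symbol $o(1)$ denotes quantities that tend to $0$ as $j\to\infty$ with all other parameters fixed.

**Lemma 3.1.** *There are a divergence-free field $z$ with $|z|\le1$ and functions $\gamma_j\to0$ in $L^1(\Omega)$ such that, for every $R\ge0$,*
$$|z-\hat\xi|\,|\xi|\le\omega(R)+R(1-|z|)+\gamma_j\qquad\text{a.e. in }\Omega.\tag{3.1}$$

*Proof.* Let $f=F(|\cdot|)$, with convex conjugate $f^*$. The integral of $f$ is convex and continuous on $L^1$. Hence Fenchel duality [11, Ch. III, Thm. 4.1] provides a bounded divergence-free $z$ such that the infimum in (1.1) equals $\int z:\mathrm Dw-f^*(z)$ for every $w\in W^{1,1}_{u_0}$. Thus $|z|\le1$, and
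$$0\le\mathcal G_j:=f(\xi)+f^*(z)-z:\xi\to0\quad\text{in }L^1.$$

From $f^*(z)\ge|z||\xi|-f(\xi)$ we get $|z||\xi|-z:\xi\le\mathcal G_j$. Consequently
$$\big|z-|z|\hat\xi\big|^2|\xi|^2\le2|\xi|\mathcal G_j.$$
From $f^*(z)\ge\frac12|z||\xi|-f(\xi/2)$ we get $(1-|z|)|\xi|\le2\mathcal G_j+\omega(|\xi|)$. We use this where $|\xi|\ge R$, and the bound $(1-|z|)|\xi|\le R(1-|z|)$ elsewhere. This gives (3.1) with $\gamma_j=2\mathcal G_j+(2|\xi|\mathcal G_j)^{1/2}$. ∎

The next lemma is a version up to the boundary of the local boundedness results in [6, 9].

**Lemma 3.2.** *Let $x_0\in\overline\Omega$, $\rho\le1$ and $c\in\mathbb R^n$. Suppose $|u_0-c|\le M$ on $\partial\Omega\cap B_\rho(x_0)$. Then*
$$\|u-c\|_{L^\infty(\Omega\cap B_{\rho/2}(x_0))}\lesssim M+\rho+\rho^{-d}\int_{\Omega\cap B_\rho(x_0)}|u-c|.$$

*Proof.* We may take $c=0$. Let $k=2M+\rho$, $L>k$ and $q\ge1$. Define
$$a=\min(\max(|u_j|,k),L),\qquad\beta=\min\big(1,(2|u_j|/k-1)_+\big)a^{q-1},\qquad P=\max(|u_j|,k)\,a^{q-1}.$$
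Then $\mathrm D(\beta u_j)=A\xi$ for a symmetric matrix $A$ with $\beta I\le A\le(q+2)a^{q-1}I$. Moreover $|\nabla P|\le q\beta|\xi|$ and $a^{q-1}\le P/\rho$.

For $0\le\eta\in C_c^1(B_\rho(x_0))$, the function $\eta\beta u_j$ has zero trace. By (2.1), and (3.1) with $R=0$,
$$\int\eta|\nabla P|\lesssim q^2\int P\,(|\nabla\eta|+\eta/\rho)+o(1).$$
We apply the Sobolev inequality and let first $j$ and then $L$ tend to infinity. For $\bar P=\max(|u|,k)$ this gives
$$\|\eta\bar P^q\|_{L^{d/(d-1)}(\Omega)}\lesssim q^2\int_\Omega\bar P^q(|\nabla\eta|+\eta/\rho).$$
Moser iteration, starting from $q=1$, proves the claim. ∎

## 4. Proof of Theorems 1.1 and 1.3 a)

### 4.1 A few words about the strategy

Following [18], we compare $z$ with an explicit field in caps of width $r$ and height about $r^2$. We take $\bar z=\hat v\otimes N$, where $v$ is the difference between $u_j$ and a mollification of $u_0$. The new point is to test $z-\bar z$ with $|v|v$ for small $v$. With this weight, the term containing $\mathrm Du_j$ is an exact square, and the mollification error is quadratic. The error at height $t$ is then $t^{2\alpha}$, while the mean curvature gains $t$. This bookkeeping resembles the commutator estimate of [10].

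For the pointwise statement, we show that a radial truncation of $v$, extended by zero, almost minimizes the total variation across $\partial\Omega$. Its stress tensor then behaves like an almost stationary varifold of dimension $d-1$. A mean value inequality in the spirit of [1, 19] transfers smallness from the caps to balls of radius $t$.

### 4.2 The estimate in a cap

Let $x_0\in\partial\Omega$, let $0<t\le r$ be small, and let $\delta\in(0,1]$. Balls without a specified centre are centred at $x_0$. Put
$$\ell=\Big(1-\frac{\mathfrak d}t-\frac{|x-x_0|^2}{r^2}\Big)_+,\qquad\mathcal C=\Omega\cap\{\ell>0\}\subset L_t\cap B_r .$$
For $w\in C^1(\overline{B_r},\mathbb R^n)$ define
$$v=u_j-w,\quad m=\min(|v|,\delta)^2,\quad\bar z=\hat v\otimes N,\quad\theta=\sqrt{2(1-z:\bar z)},$$
$$\mathfrak p=\hat\xi^{\,T}\hat v,\qquad\mathcal D=\mathbf 1_{\{|v|>\delta\}}\frac{\delta^2}{|v|}(1-|\mathfrak p|^2)|\xi|\ge0 .$$
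Where $v\neq0$ we have $1-|z|\le|z-\bar z|\le\theta\le2$.

**Lemma 4.1.** *For every $R\ge0$,*
$$\int_{\mathcal C}\Big(\ell^2(Hm+\mathcal D)+\frac{\ell m\theta^2}{4t}\Big)\le\frac{8t}{r^2}\int_{\mathcal C}m+C\mathcal E+o(1),$$
*where*
$$\mathcal E=\int_{\partial\Omega\cap B_r}\Phi(|u_0-w|)+\frac1t\int_{\mathcal C}\Phi(t|\mathrm Dw|)+\big(tR^2+\delta\omega(R)\big)tr^{d-1}.$$

The lemma is proved in Section 5.1.

By *the mollification of $u_0$ at scale $s$* we mean the following. Write $\partial\Omega$ near $x_0$ as a graph over its tangent plane, mollify $u_0$ at scale $s$ in these coordinates, and extend the result constantly in the direction $N(x_0)$.

### 4.3 Proof of Theorem 1.3 a)

For $x\in\partial\Omega$ let
$$\mathcal Q(x,r)=r^{1-3d}\iint_{\substack{y,y'\in\partial\Omega\cap B_r(x)\\|y-y'|<r^2}}\Phi\big(|u_0(y)-u_0(y')|\big).$$
Up to a constant, this is $r^{-2}$ times the average of the integrand.

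**Proposition 4.2.** *We have $u(x_0)=u_0(x_0)$ at $\mathcal H^{d-1}$-a.e. point $x_0\in\partial\Omega$ at which $H(x_0)>0$ and $\liminf_{r\searrow0}\mathcal Q(x_0,r)=0$.*

*Proof.* Almost every $x_0$ is a Lebesgue point of $u_0$ and of the trace of $u$, and satisfies $|\mathrm Du|(\Omega\cap B_r)=o(r^{d-1})$. Fix such a point.

We apply Lemma 4.1 with radius $r/4$, with $\delta=1$ and with $t=\kappa r^2$, where $\kappa\in(0,1)$ is chosen below. Let $w$ be the mollification of $u_0$ at scale $r^2/4$. Jensen's inequality gives
$$\mathcal E\lesssim r^{d+1}\big(\mathcal Q(x_0,r)+tR^2+\omega(R)\big).$$
Integration along normals gives
$$\frac1{tr^{d-1}}\int_{\mathcal C}|u-u(x_0)|\lesssim r^{1-d}\int_{\partial\Omega\cap B_r}|u-u(x_0)|+r^{1-d}|\mathrm Du|(\Omega\cap B_r)\to0 .$$
Likewise, the mean of $|w-u_0(x_0)|$ over $\mathcal C$ tends to $0$.

We have $|\mathcal C|\approx\kappa r^{d+1}$ and $\int_{\mathcal C}\ell^2\ge c|\mathcal C|$, with $c>0$ independent of $\kappa$. We let $j\to\infty$, divide by $|\mathcal C|$, and let $r\to0$ along a sequence on which $\mathcal Q\to0$. The result is
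$$\big(cH(x_0)-128\kappa\big)\min\big(|u(x_0)-u_0(x_0)|,1\big)^2\le C\kappa^{-1}\omega(R).$$
Now choose $\kappa$ small and let $R\to\infty$. ∎

It remains to verify that $\mathcal Q(x,r)\to0$ for a.e. $x\in U$.

*The case $u_0\in BV$.* For a.e. $x$ there is a linear map $\Lambda$ with $|\mathrm D(u_0-\Lambda)|(\partial\Omega\cap B_{2r}(x))=o(r^{d-1})$. We use $\Phi(b)\le b$ for $u_0-\Lambda$, and $\Phi(b)\le b^2$ for $\Lambda$. This yields
$$\mathcal Q(x,r)\lesssim r^{1-d}|\mathrm D(u_0-\Lambda)|(\partial\Omega\cap B_{2r}(x))+|\Lambda|^2r^2\to0.$$

*The case $u_0\in W^{\alpha,p}$.* Set
$$\mathfrak e(x,r)=r^{1-d}[u_0]^p_{W^{\alpha,p}(\partial\Omega\cap B_{2r}(x))},$$
where the bracket is the Gagliardo seminorm. The functions
$$y\mapsto\int_{|y-y'|<\rho}|u_0(y)-u_0(y')|^p|y-y'|^{1-d-\alpha p}\,\mathrm dy'$$
are integrable and decrease to $0$ a.e. as $\rho\searrow0$. By Lebesgue's differentiation theorem, $\mathfrak e(x,r)\to0$ for a.e. $x$. There are three cases.

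- If $p\le2$ and $\alpha p\ge1$, then $\Phi(b)\le b^p$ gives $\mathcal Q\lesssim r^{2\alpha p-2}\mathfrak e$.
- If $p\ge2$ and $\alpha\ge\frac12$, then Hölder's inequality gives $\mathcal Q\lesssim r^{4\alpha-2}\mathfrak e^{2/p}$.
- Let $d=2$, $p\le2$ and $\alpha\ge\frac14+\frac1{2p}$. Then $\beta=\alpha+\frac12-\frac1p$ is positive. On an arc $J$ of length $\approx r^2$, the Sobolev–Poincaré inequality gives
$$\iint_{J\times J}|u_0(y)-u_0(y')|^2\lesssim r^{2+4\beta}[u_0]^2_{W^{\alpha,p}(J)}.$$
Summing over arcs with bounded overlap and using $p\le2$, we get $\mathcal Q\lesssim r^{4\alpha-1-2/p}\mathfrak e^{2/p}$.

In each case the exponent of $r$ is non-negative, so $\mathcal Q\to0$. ∎

### 4.4 Proof of Theorem 1.1

We may assume $\alpha<1$. For small $t$, let $w$ be the mollification of $u_0$ at scale $t$, and put
$$\delta=t^{\alpha-1/2},\qquad R=t^{\alpha-1}.$$
Near $x_0$ we have $|u_0-w|\lesssim t^\alpha\ll\delta$ on $\partial\Omega$, and $|\mathrm Dw|\lesssim R$. Define
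$$V=(|v|-\lambda)_+\hat v\quad\text{in }L_t,\qquad\text{where }\lambda=\delta(2-\mathfrak d/t)\in[\delta,2\delta].$$
Then $V$ has zero trace on $\partial\Omega$ near $x_0$. We extend it by $0$ outside $\Omega$.

Fix $\kappa>0$ with $2\kappa(d-1)<H(x_0)$. Let $r$ run through the radii $2t,4t,8t,\dots$, up to the first one exceeding $2\sqrt{t/\kappa}$. For these radii set
$$O_r=B_{2r}\cap\{\mathfrak d<t\},\qquad\epsilon_r=\big(\delta+\omega(R)r^2/t\big)^{1/2}.$$
Then
$$\sum_r\epsilon_r\lesssim\delta^{1/2}\log(1/t)+\omega(R)^{1/2}\to0\qquad\text{as }t\to0.\tag{4.1}$$

The stress tensor of $V$ is
$$T=|\mathrm DV|\,I-\frac{\mathrm DV^T\mathrm DV}{|\mathrm DV|},$$
with $T=0$ where $\mathrm DV=0$. It satisfies $0\le T\le|\mathrm DV|I$ and $\operatorname{tr}T=(d-1)|\mathrm DV|$.

**Lemma 4.3.** *If $t$ is small and $j$ is large, the following holds for each of the radii $r$.*

**a)** $\displaystyle\int_{B_r\cap\{\mathfrak d<t/2\}}|\mathrm DV|\lesssim r^{d-1}$.

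**b)** *Let $X$ be a Lipschitz vector field with compact support in $O_r$, and let $s>0$ satisfy $s\|\mathrm DX\|_\infty\le\frac12$. Then*
$$\Big|\int T:\mathrm DX\Big|\lesssim s\sum_i\int T\nabla X_i\cdot\nabla X_i+\frac{\epsilon_r^2t^2r^{d-3}}s .$$

The lemma is proved in Section 5.2. We apply it to fields built from a subharmonic cutoff and a Green function.

**Step 1. The cutoff.** Let
$$h=\mathfrak d+\kappa|x-x_0|^2,\qquad\phi=(1-2h/t)_+^2,\qquad S=\mathbf 1_{\{\phi>0\}}T\nabla h\cdot\nabla h.$$
We claim that
$$T:\mathrm D^2\phi\ge t^{-2}S.\tag{4.2}$$

Write $T=|\mathrm DV|(I-\Sigma)$, where $\Sigma\ge0$ and $\operatorname{tr}\Sigma=1$. Let $\mathfrak n=\widehat{\nabla h}$ and $a=1-\Sigma\mathfrak n\cdot\mathfrak n$. Then $|\Sigma-\mathfrak n\otimes\mathfrak n|^2\le2a$. By the choice of $\kappa$, we have $-(I-\mathfrak n\otimes\mathfrak n):\mathrm D^2h\ge c>0$ near $x_0$. Hence, on $\{\phi>0\}$,
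$$-T:\mathrm D^2h\ge(c-C\sqrt a)|\mathrm DV|\ge-Ca|\mathrm DV|\ge-CS.$$
On the same set, $\mathrm D^2\phi=8t^{-2}\nabla h\otimes\nabla h-4t^{-1}\sqrt\phi\,\mathrm D^2h$. Since $\phi\le1$ in $\Omega$, (4.2) follows for small $t$.

**Step 2. The Green function.** Let $\mathfrak g(\rho)=\rho\max(\rho,t)^{1-d}$. Take a smooth non-increasing function $\chi$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Put $\chi_{2t}=\chi(\cdot/2t)$, and $\chi_r=\chi(\cdot/r)-\chi(2\cdot/r)$ for the other radii. Define
$$G_r(x)=\int_{|x-x_0|}^\infty\mathfrak g\chi_r\,\mathrm d\rho,\qquad G=\sum_rG_r.$$
Each $G_r$ is non-negative, is supported in $\overline{B_r}$, and satisfies $|\mathrm D^kG_r|\lesssim r^{3-d-k}$ for $k=0,1,2$.

The ball $B_{\sqrt{t/\kappa}}$ contains $\Omega\cap\{\phi>0\}$, and $\sum_r\chi_r=1$ there. On this ball, with $\rho=|x-x_0|$ and $e=(x-x_0)/\rho$, we compute
$$-T:\mathrm D^2G=\begin{cases}(d-1)t^{1-d}|\mathrm DV|&\text{if }\rho<t,\\(d-1)\rho^{1-d}\big(|\mathrm DV|-Te\cdot e\big)\ge0&\text{if }\rho>t.\end{cases}\tag{4.3}$$

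**Step 3. The mean value inequality.** The field $X=\phi\nabla G_r-G_r\nabla\phi$ is supported in $\overline{B_r}\cap\{\mathfrak d\le t/2\}$. On $B_r$ we have $|\mathrm D^k\phi|\lesssim r^{2-k}t^{-2}$ for $k=0,1,2$, and so $\|\mathrm DX\|_\infty\lesssim r^{3-d}t^{-2}$. In $\Omega\cap\{\phi>0\}$ we have more precisely
$$\nabla X_i=-8t^{-2}G_r\,\partial_ih\,\nabla h+O(r^{2-d}/t).$$
Therefore, on the support of $X$,
$$\sum_iT\nabla X_i\cdot\nabla X_i\lesssim r^{3-d}t^{-4}G_rS+r^{4-2d}t^{-2}|\mathrm DV|.$$
We apply Lemma 4.3 with $s=\epsilon_rt^2r^{d-3}$, which is admissible by (4.1). This gives
$$\Big|\int T:\mathrm DX\Big|\lesssim\epsilon_r\int t^{-2}G_rS+\epsilon_r .$$

Since $T$ is symmetric, $T:\mathrm DX=\phi\,T:\mathrm D^2G_r-G_r\,T:\mathrm D^2\phi$. By (4.2), the term containing $S$ can be absorbed, and we obtain
$$-\int\phi\,T:\mathrm D^2G_r\le C\epsilon_r.$$
We sum over $r$, and use (4.3) together with $\phi\ge\frac14$ on $B_{t/8}$. This yields
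$$t^{1-d}\int_{B_{t/8}}|\mathrm DV|\lesssim\sum_r\epsilon_r .$$

**Step 4. Conclusion.** The function $V$ vanishes on a fixed fraction of $B_{t/8}$. Poincaré's inequality thus gives $t^{-d}\int_{B_{t/8}}|V|\lesssim\sum_r\epsilon_r$. In $\Omega\cap B_{t/8}$ we have $|u_j-u_0(x_0)|\le|V|+C\delta$. We let $j\to\infty$ and apply Lemma 3.2 to obtain
$$\|u-u_0(x_0)\|_{L^\infty(\Omega\cap B_{t/16})}\lesssim t^{\frac\alpha2-\frac14}\log(1/t)+\omega(t^{\alpha-1})^{1/2}.$$
This proves the theorem, with a Hölder rate for both model integrands. ∎

## 5. Proofs of the technical lemmata

### 5.1 Proof of Lemma 4.1

By the chain rule, $\mathrm D(m\hat v)=A\,\mathrm Dv$, where
$$A=|v|(I+\hat v\otimes\hat v)\ \text{ on }\{|v|\le\delta\},\qquad A=\frac{\delta^2}{|v|}(I-\hat v\otimes\hat v)\ \text{ on }\{|v|>\delta\}.$$
The operator norm of $A$ is at most $2\sqrt m$, and $N\cdot\nabla m=\bar z:A\,\mathrm Dv$. With $Y=m(N-z^T\hat v)$, it follows that
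$$\operatorname{div}(\ell^2mN)-z:\mathrm D(\ell^2m\hat v)=-\ell^2Hm-\ell^2(z-\bar z):A\,\mathrm Dv+Y\cdot\nabla\ell^2 .$$
We integrate this, using the divergence theorem and (2.1). Since $v=u_0-w$ on $\partial\Omega$, we obtain
$$\int_{\mathcal C}\Big(\ell^2Hm+\ell^2(z-\bar z):A\xi-Y\cdot\nabla\ell^2\Big)\le2\int_{\mathcal C}\ell^2\sqrt m\,\theta|\mathrm Dw|+2\int_{\partial\Omega\cap B_r}\Phi(|u_0-w|).\tag{5.1}$$

We have $Y\cdot N=m\theta^2/2$ and $|Y|\le m\theta$. Hence
$$-Y\cdot\nabla\ell^2\ge\ell m\Big(\frac{\theta^2}t-\frac{4\theta}r\Big)\ge\ell m\Big(\frac{\theta^2}{2t}-\frac{8t}{r^2}\Big).$$

Next, a direct computation gives
$$(\hat\xi-\bar z):A\xi=\begin{cases}|v|\,|\xi|\,|\mathfrak p-N|^2&\text{if }|v|\le\delta,\\ \mathcal D&\text{if }|v|>\delta.\end{cases}$$
Together with (3.1), this shows that
$$(z-\bar z):A\xi\ge\mathcal D-2\sqrt m\,\big(\omega(R)+R\theta+\gamma_j\big).$$

Finally, put $b=t(|\mathrm Dw|+R)$. We use Young's inequality where $b\le1$, and $\sqrt m\,\theta\le2$ where $b>1$. This gives
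$$2\ell^2\sqrt m\,\theta\,\frac bt\le\frac{\ell m\theta^2}{4t}+\frac{4\Phi(b)}t .$$
Insert these three estimates into (5.1). Since $\Phi(b)\lesssim\Phi(t|\mathrm Dw|)+t^2R^2$, $\sqrt m\le\delta$ and $|\mathcal C|\lesssim tr^{d-1}$, the lemma follows. ∎

### 5.2 Proof of Lemma 4.3

**Step 1. The field $z$ almost calibrates $V$.** We apply Lemma 4.1 with $4t$ and $4r$ in place of $t$ and $r$. Then $\ell\ge\frac12$ on $O_r\cap\Omega$, and $H\ge0$ on the cap. Recall that $t^{2\alpha}=t^2R^2=\delta^2t$ and $r^2\lesssim t$. For large $j$ we get
$$\int_{O_r\cap\Omega}\Big(\mathcal D+\frac{m\theta^2}t+tR^2\Big)\lesssim\delta\,\epsilon_r^2t^2r^{d-3}.\tag{5.2}$$

Consider the non-negative, subadditive function $\mathcal K(B)=|B|-z:B$. On $\{|v|>\lambda\}$ we have
$$\mathrm DV=\Xi+\frac\delta t\bar z+E,\qquad\Xi=\xi-\frac\lambda{|v|}(I-\hat v\otimes\hat v)\xi,\qquad|E|\le|\mathrm Dw|\lesssim R.$$
Elsewhere $\mathrm DV=0$ a.e. Since $|\Xi|\le|\xi|$, (3.1) gives
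$$\mathcal K(\Xi)\le|\xi|-\hat\xi:\Xi+|z-\hat\xi||\xi|\le\frac2\delta\mathcal D+\omega(R)+R\theta+\gamma_j .$$
For the other part we use the elementary inequality
$$|B+E|\le|B|+\hat B:E+\frac{|E|^2}{2|B|}\qquad(B\ne0).\tag{5.3}$$
It gives
$$\mathcal K\Big(\frac\delta t\bar z+E\Big)\le\frac{\delta\theta^2}{2t}+\theta|E|+\frac{t|E|^2}{2\delta}.$$
As $m=\delta^2$ on $\{|v|>\lambda\}$, Young's inequality shows that
$$\mathcal K(\mathrm DV)\lesssim\frac1\delta\Big(\mathcal D+\frac{m\theta^2}t+tR^2\Big)+\omega(R)+\gamma_j.$$
By (5.2), for large $j$,
$$\mathcal K_r:=\int_{O_r\cap\Omega}\mathcal K(\mathrm DV)\lesssim\epsilon_r^2t^2r^{d-3}.\tag{5.4}$$

**Step 2. Proof of a).** Let $\eta\ge0$ be a cutoff supported in $O_r$, equal to $1$ on $B_r\cap\{\mathfrak d<t/2\}$, with $|\nabla\eta|\lesssim1/t$. By (2.1),
$$\int\eta|\mathrm DV|\le\mathcal K_r+\frac Ct\int_{O_r}|V|.$$
By Lemma 3.2, $u$ is bounded near $x_0$. So the last integral is $\lesssim tr^{d-1}$ for large $j$, and a) follows.

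**Step 3. Almost minimality.** Let $W\in W^{1,1}(O_r,\mathbb R^n)$ agree with $V$ outside a compact subset of $O_r$. We apply the divergence theorem to $|W|N$ in $O_r\setminus\overline\Omega$, where $H\ge0$. This gives
$$\int_{\partial\Omega\cap O_r}|W|\le\int_{O_r\setminus\overline\Omega}|\mathrm DW|.$$
Combining this with (2.1) for $W-V$, we obtain
$$\int_{O_r}|\mathrm DV|=\mathcal K_r+\int_{O_r\cap\Omega}z:\mathrm DV\le\mathcal K_r+\int_{O_r}|\mathrm DW|.\tag{5.5}$$

**Step 4. Proof of b).** Fix $i$, and let $\Psi(x)=x\pm sX_i(x)e_i$. This map is bi-Lipschitz and equals the identity outside the support of $X$. A change of variables gives
$$\int_{O_r}|\mathrm D(V\circ\Psi^{-1})|=\int_{O_r}|\mathrm DV\pm sB|,\qquad B=\partial_iX_i\,\mathrm DV-\partial_iV\otimes\nabla X_i .$$
We have $\widehat{\mathrm DV}:B=e_i\cdot T\nabla X_i$. For vectors $a,b\in\mathbb R^d$ it holds that $|b_ia-a_ib|^2\le|a|^2|b|^2-(a\cdot b)^2$. Applying this to each row of $\mathrm DV$ gives
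$$|B|^2\le|\mathrm DV|\,T\nabla X_i\cdot\nabla X_i.$$
Now (5.3) and (5.5), used with both signs, yield
$$\Big|\int e_i\cdot T\nabla X_i\Big|\le\frac s2\int T\nabla X_i\cdot\nabla X_i+\frac{\mathcal K_r}s .$$
Summing over $i$ and using (5.4) proves b). ∎

## 6. Proof of Theorems 1.2 and 1.3 b)

We compare $u_j$ with copies of itself that are slid towards the boundary in oblique directions. This controls $|\mathrm Du_j|$ near $\partial\Omega$, weighted by the variance of the directions from which $u_j(x)$ is seen from nearby values of $u_0$. For a rough planar datum this variance is large, and the minimizer then cannot follow the datum.

In this section $n\ge2$ and $u_0$ is continuous. By Lemma 3.2 and $\mathcal F(u)\le\mathcal F(0)$, the norm $\|u\|_\infty$ is bounded in terms of $\|u_0\|_\infty$. After projecting $u_j$ onto a ball containing the ranges of $u$ and $u_0$, the same holds for $u_j$.

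### 6.1 Sliding

Extend $N$ from a neighbourhood of $\partial\Omega$ to a field in $C_c^1(\mathbb R^d,\mathbb R^d)$. For $\sigma\in[-1,1]$ let
$$X_\sigma=N+\sigma\tau,\qquad\tau=N_de_1-N_1e_d,$$
and let $\Psi^\sigma_s$ be the flow of $X_\sigma$. Near $\partial\Omega$ we have $\tau\cdot N=0$, $|\tau|\le1$ and $\mathfrak d(\Psi_s^\sigma x)=\mathfrak d(x)+s$.

Consequently, for small $t$ the map $\Psi^\sigma_t$ sends $\Omega$ onto $\{\mathfrak d>t\}$, and $\mathrm D\Psi^\sigma_t=I+O(t)$. The map $(y,s)\mapsto\Psi^\sigma_sy$ parametrizes $L_t$ by $\partial\Omega\times(0,t)$, with Jacobian $1+O(s)$. We write $\pi_\sigma x=\Psi^\sigma_{-\mathfrak d(x)}x\in\partial\Omega$. Differentiating the flow in $\sigma$ gives
$$\partial_\sigma\pi_\sigma x=-\mathfrak d(x)\tau(\pi_0x)+O(\mathfrak d(x)^2).\tag{6.1}$$

Let $\langle\cdot\rangle$ denote the mean over $\sigma\in[-1,1]$, and let $\operatorname{Var}E=\langle|E_\sigma-\langle E_\sigma\rangle|^2\rangle$. By Cauchy–Schwarz, $|\langle\sigma E_\sigma\rangle|^2\le\frac13\operatorname{Var}E$. Therefore, near $\partial\Omega$,
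$$|\langle E_\sigma\otimes X_\sigma\rangle|^2\le|\langle E_\sigma\rangle|^2+|\langle\sigma E_\sigma\rangle|^2\le\langle|E_\sigma|^2\rangle-\tfrac23\operatorname{Var}E.\tag{6.2}$$

**Lemma 6.1.** *Let $E_\sigma(x)$ be the unit vector in the direction of $u_j(x)-u_0(\pi_\sigma x)$, or $0$ if this difference vanishes. For $y\in\partial\Omega$ let*
$$b(y)=\int_0^t\big|\mathrm Du_j(I-N\otimes N)\big|(y+sN(y))\,\mathrm ds.$$
*Then, for small $t$,*
$$\int_{L_t}\operatorname{Var}E\,|\mathrm Du_j|+\int_{\partial\Omega}\Phi(b)\lesssim t+o(1).$$
*The constant depends on $u_0$ only through a bound for $\|u_0\|_\infty$.*

*Proof.* By minimality and a change of variables,
$$\mathcal F(u)\le\mathcal F(u_j\circ\Psi_t^\sigma)\le\int_{\{\mathfrak d>t\}}F(|\mathrm Du_j|)+\int_{\partial\Omega}|u_j\circ\Psi^\sigma_t-u_0|+Ct.$$
Since $\mathcal F(u_j)\to\mathcal F(u)$ and $F(s)\geq s$, it follows that, uniformly in $\sigma$,
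$$\int_{L_t}|\mathrm Du_j|\le\int_{\partial\Omega}|u_j\circ\Psi^\sigma_t-u_0|+Ct+o(1).\tag{6.3}$$

Differentiate $s\mapsto|u_j(\Psi_s^\sigma y)-u_0(y)|$, which vanishes at $s=0$. This shows that the boundary integral in (6.3) equals
$$\int_{L_t}(E_\sigma\otimes X_\sigma):\mathrm Du_j+O(t).$$
By (6.2), $|\langle E_\sigma\otimes X_\sigma\rangle|\le1-\frac13\operatorname{Var}E$. Averaging over $\sigma$ gives the first bound.

For the second bound take $\sigma=0$, and put $\rho(y)=|u_j(y+tN)-u_0(y)|\lesssim1$. By Minkowski's inequality,
$$\int_0^t|\mathrm Du_j|(y+sN)\,\mathrm ds\ge\sqrt{\rho^2+b^2}\ge\rho+c\,\Phi(b).$$
We integrate over $\partial\Omega$ and use (6.3). ∎

### 6.2 Lacunary series

For $y\in\mathbb R^{d-1}$ consider
$$g(y)=\sum_{k\ge k_0}a_kB_k(y)e^{i2^ky_1},\qquad2^{-1/2}\le\frac{a_{k+1}}{a_k}\le q<1,\tag{6.4}$$
where $a_k>0$. Each $B_k$ is a finite exponential sum with $0\le B_k\le1$ and with frequencies in $[-2^k/8,2^k/8]^{d-1}$. The following lemma uses the classical argument for Weierstrass functions; compare [15].

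**Lemma 6.2.** *The following holds for $k\ge k_0$, with constants depending only on $q$ and $d$.*

**a)** $|g(y)-g(y')|\lesssim a_k(1+2^k|y-y'|)$.

**b)** *There is $K\ge1$ such that, whenever $B_k(y)\ge\frac12$,*
$$\int_{-K}^K|\mathbf b\cdot g(y+2^{-k}\varrho e_1)-c|^2\,\mathrm d\varrho\gtrsim a_k^2$$
*for all unit vectors $\mathbf b\in\mathbb R^2$ and all $c\in\mathbb R$.*

*Proof.* For a), use Bernstein's inequality for the terms up to index $k$, and the supremum bound for the others. Both resulting sums are geometric.

For b), it suffices to take for $c$ the mean of $\mathbf b\cdot g$ over the interval. Choose a Schwartz function $\psi$ such that $\int\psi(\varrho)e^{i\zeta\varrho}\,\mathrm d\varrho$ equals $1$ for $\zeta\in[\frac78,\frac98]$ and vanishes outside $[\frac34,\frac32]$. Then
$$\Big|\int_{\mathbb R}\psi(\varrho)\big(\mathbf b\cdot g(y+2^{-k}\varrho e_1)-c\big)\,\mathrm d\varrho\Big|=\tfrac12a_kB_k(y)\ge\tfrac14a_k.$$
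By a), the region $|\varrho|>K$ contributes at most $Ca_k\int_{|\varrho|>K}|\varrho\psi|$. This is at most $a_k/8$ for large $K$. Cauchy–Schwarz on $[-K,K]$ finishes the proof. ∎

Consider a part of $\partial\Omega$ on which $|N_d|\ge c_0>0$ and which is a graph over a cube $Q\subset\mathbb R^{d-1}$. Let $\bar y$ be the boundary point above $y\in Q$. We write $u_0(y)$ for $u_0(\bar y)$, and set
$$U_j(y,s)=u_j(\bar y+sN(\bar y)),\qquad t_k=K2^{-k}/c_0 .$$
We define $U$ from $u$ in the same way, and we regard $g$ as a function on $\mathbb R^d$ that does not depend on $x_d$.

Suppose that one of the following holds near this part of the boundary:

- $u_0=g$, or
- $u_0$ is as in Theorem 1.2, with $g(y)=\mathcal W(y_1)$, $a_k=k2^{-k/2}$ and $B_k=1$.

**Lemma 6.3.** *For all large $k\geq k_0$,*
$$\int_{Q\cap\{B_k\ge1/2\}}\int_{t_k}^{4t_k}\frac{|\partial_sU_j|}{(a_k+|U_j-u_0(y)|)^2}\,\mathrm ds\,\mathrm dy\lesssim\frac{2^{-k}}{a_k^2}+o(1).\tag{6.5}$$
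*Moreover, $b_k(y)=\int_0^{4t_k}|\nabla_yU_j|\,\mathrm ds$ satisfies*
$$\int_Q\Phi(b_k)\lesssim2^{-k}+o(1),\qquad\int_Qb_k\lesssim2^{-k/2}+o(1).\tag{6.6}$$
*In the case $u_0=g$, the constants and the lower bound on $k$ do not depend on $k_0$, provided $\|u_0\|_\infty$ stays bounded.*

*Proof.* The vectors $\partial_{y_i}(\bar y+sN(\bar y))$ are bounded and orthogonal to $N$. So (6.6) follows from Lemma 6.1 and Cauchy–Schwarz.

Let $x=\bar y+sN(\bar y)$ with $s\in[t_k,4t_k]$ and $B_k(y)\ge\frac12$. By (6.1) and Lemma 6.2 a),
$$g(\pi_\sigma x)=g(y-\sigma sN_d(\bar y)e_1)+O(a_{2k}),\qquad a_{2k}\le q^ka_k.$$
In the second case, $\varphi(\pi_\sigma x)=\varphi(\bar y)+O(a_k/k)$. Both errors are negligible compared with $a_k$. Also, $K2^{-k}\le s|N_d|\lesssim2^{-k}$.

Choose a unit vector $\mathbf b\in\mathbb R^2\times\{0\}$ orthogonal to $\langle E_\sigma(x)\rangle$. This is the step that needs $n\ge2$. Both parts of Lemma 6.2 now give
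$$\operatorname{Var}E\ge\langle|\mathbf b\cdot E_\sigma|^2\rangle\ge\frac{\langle|\mathbf b\cdot(u_j(x)-u_0(\pi_\sigma x))|^2\rangle}{\sup_\sigma|u_j(x)-u_0(\pi_\sigma x)|^2}\gtrsim\frac{a_k^2}{(a_k+|u_j(x)-u_0(y)|)^2}.$$
Thus (6.5) follows from Lemma 6.1. ∎

### 6.3 Proof of Theorem 1.2

At a point with $N\ne\pm e_1$ we may relabel $x_2,\dots,x_d$ so that $N_d\neq0$. It therefore suffices to work over a cube $Q$ as above. Let $Q'\Subset Q$, and let $Z=\{y\in Q':u(\bar y)=u_0(y)\}$. We must show that $|Z|=0$.

After passing to a subsequence, $U_j(\cdot,s)\to U(\cdot,s)$ in $L^1(Q)$ for a.e. $s$. By (6.6), we can choose such values $s_k\in(t_k,2t_k)$ for which also
$$\int_{Q'}\int_{-K}^K|U(y+2^{-k}\varrho e_1,s_k)-U(y,s_k)|\,\mathrm d\varrho\,\mathrm dy\lesssim2^{-k/2}=a_k/k,\tag{6.7}$$
and for which $U(\cdot,s_k)$ converges in $L^1(Q)$ to the trace of $u$.

Put $\rho_k=|U(\cdot,s_k)-u_0|$. Both $s_l$ and $s_{l-1}$ lie in $[t_l,4t_l]$, so (6.5) gives
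$$\int_Q\Big|\frac1{a_l+\rho_l}-\frac1{a_l+\rho_{l-1}}\Big|\lesssim\frac{2^{-l}}{a_l^2}=\frac1{l^2}.$$
For $l>k$, the integrand decreases if $a_l$ is replaced by the larger number $a_k$. We make this replacement and sum over $l>k$. Since $\rho_l\to0$ in measure on $Z$, we obtain
$$\int_Z\Big(\frac1{a_k}-\frac1{a_k+\rho_k}\Big)\lesssim\frac1k .$$
In particular, $\rho_k/a_k\to0$ in measure on $Z$.

By continuity of translations in $L^1$, the set of $(y,\varrho)\in Z\times[-K,K]$ with $y+2^{-k}\varrho e_1\notin Z$ has measure tending to $0$. Combining this with (6.7), we conclude that
$$a_k^{-1}\big(u_0(y+2^{-k}\varrho e_1)-u_0(y)\big)\to0\quad\text{in measure on }Z\times[-K,K].$$
These functions are uniformly bounded by Lemma 6.2 a), so they converge to $0$ in $L^2$. The contribution of $\varphi$ is $O(1/k)$. Hence, by Lemma 6.2 b), their squared $L^2$-norm is $\gtrsim|Z|$ for large $k$. It follows that $|Z|=0$. ∎

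### 6.4 Proof of Theorem 1.3 b)

If $p\ge2$, then $\alpha<\frac12$, and Theorem 1.2 provides the datum. For $p<2$ we concentrate the oscillations on sparse sets.

**Step 1. The datum.** Let $l=\min(d-1,2)$, and let $\epsilon>0$ be small. Put $\beta=\frac14$ if $l=1$, and $\beta=\frac\epsilon2$ if $l=2$. For a large $k_0$, chosen at the end, define
$$a_k=\max\big(2^{-\beta k},2^{(k_0-k)/2}\big),\qquad M_k=\lceil2^{k(1/2-\epsilon)}\rceil .$$
Let $B_{k_0}=1$. For $k>k_0$ let
$$B_k(y)=\prod_{i=1}^l\Big|\frac1{M_k}\sum_{\nu=0}^{M_k-1}\exp\Big(\frac{\mathrm i\,\nu2^ky_i}{8M_k}\Big)\Big|^2.$$
Then (6.4) holds with $q=2^{-\beta}$, and $a_{k_0}=1$.

For $k>k_0$, the function $B_k$ has mean $M_k^{-l}$ and period $r_k=16\pi M_k2^{-k}\approx2^{-k(1/2+\epsilon)}$. Moreover, $B_k\ge(7/8)^4>\frac12$ whenever $y_1,\dots,y_l$ all lie within $2^{-k}$ of $r_k\mathbb Z$. We also record that
$$M_k^l\,2^{-k}a_k^{-2}\lesssim2^{-\epsilon k}.\tag{6.8}$$

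Let $u_0=\chi g$. Here $\chi$ is a smooth cutoff which is supported where $\partial\Omega$ is a graph, and which equals $1$ near the part over $Q$. The datum is Hölder continuous by Lemma 6.2 a), and it is bounded uniformly in $k_0$.

By Bernstein's inequality and interpolation between $L^p$ and $W^{1,p}$, the $k$-th term has $W^{\alpha,p}$-norm $\lesssim a_k2^{\alpha k}M_k^{-l/p}$ for $k>k_0$. Hence $u_0\in W^{\alpha,p}$ provided
$$\alpha<\beta+\frac lp\Big(\frac12-\epsilon\Big).$$
The right-hand side tends to $\alpha_*(p,d)$ as $\epsilon\to0$. We fix $\epsilon$ so that this inequality holds.

**Step 2. The minimizer hardly changes below depth $t_{k_0}$.** Let $\bar U_k$ be the mean of $U_j(\cdot,s)$ over $s\in(t_k,2t_k)$. For $k>k_0$ put $h_k=\bar U_k-\bar U_{k-1}$. Since $u_j$ is bounded, (6.5) gives
$$\int_{Q\cap\{B_k\ge1/2\}}|h_k|\lesssim2^{-k}a_k^{-2}+o(1).$$
We also have $|\nabla h_k|\lesssim2^kb_k$.

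Freeze the variables other than $y_1,\dots,y_l$. Let $P$ be a period cell centred at $y_0\in(r_k\mathbb Z)^l$, and let $P'$ be the concentric cell of side $2^{1-k}$. If $l=1$, then
$$\int_P|h_k|\lesssim M_k\int_{P'}|h_k|+r_k\int_P|\nabla h_k|.$$
If $l=2$, Poincaré's inequality on concentric dyadic squares between $P'$ and $P$ gives
$$\int_P|h_k|\lesssim M_k^2\int_{P'}|h_k|+r_k^2\int_P\frac{|\nabla h_k|}{2^{-k}+|y-y_0|}.$$
Splitting into $\{b_k>1\}$ and $\{b_k\le1\}$, we bound the last term by a constant times
$$r_k^24^k\int_P\Phi(b_k)+r_k^22^k\sqrt k\,\Big(\int_P\Phi(b_k)\Big)^{1/2}.$$

Fix cubes $Q''\Subset Q'\Subset Q$. We sum over the cells and integrate in the frozen variables. Using Cauchy–Schwarz, (6.6) and (6.8), we obtain in both cases
$$\int_{Q'}|h_k|\lesssim2^{-\epsilon k}+r_k^22^k+\sqrt k\,r_k2^{k/2}+o(1)\lesssim\sqrt k\,2^{-\epsilon k}+o(1).$$
Let $j\to\infty$, and from now on let $\bar U_k$ denote the means of $U$. These converge in $L^1$ to the trace of $u$ as $k\to\infty$. Summing over $k>k_0$ gives
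$$\|u-\bar U_{k_0}\|_{L^1(Q')}\lesssim\sqrt{k_0}\,2^{-\epsilon k_0}.$$

**Step 3. Conclusion.** By (6.6), we have $|\mathrm D\bar U_{k_0}|(Q)\lesssim2^{k_0/2}$. Hence the trace of $u$ satisfies
$$\int_{Q''}\int_{-K}^K|u(y+2^{-k_0}\varrho e_1)-u(y)|\,\mathrm d\varrho\,\mathrm dy\lesssim\sqrt{k_0}\,2^{-\epsilon k_0}+2^{-k_0/2}.$$
The same integral for $u_0$ is $\gtrsim1$, by Lemma 6.2 with $k=k_0$. All constants are independent of $k_0$ and of the minimizer. So for large $k_0$, no minimizer has trace $u_0$. ∎

## 7. Proof of Theorem 1.4

We use the flows of Section 6.1 to construct a calibration. Define
$$P(s)=\exp\Big(is+i\sum_{k\ge1}2^{-k/2}\cos(2^ks)\Big).$$
Then $|P|=1$ and $P(s+\pi)=-P(s)$, so $P$ is periodic with mean zero. By Lemma 6.2 a), $P\in C^{1/2}$.

The variance of $P$ on an interval of length $L$ is $\gtrsim\min(1,L)$. For small $L$ this follows from Lemma 6.2 b), because $s\mapsto e^{is}$ is locally bi-Lipschitz. Longer intervals can be divided into short ones.

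Choose $\chi\in C^1(\partial\Omega,[0,1])$, supported in a small graph patch on which $N_d\ge\frac12$, and equal to $1$ on a non-empty open set. For large $\Lambda$ let
$$E(y)=\chi(y)P(\Lambda y_1)+(1-\chi(y))\,c,$$
where $c\in\mathbb R^2$ is determined by $\int_{\partial\Omega}E=0$. By the Riemann–Lebesgue lemma, $c\to0$ as $\Lambda\to\infty$. We may thus assume $|c|\le\frac12$, and hence $|E|\le1$.

Set $u_0=\chi_0P(\Lambda y_1)$, where $\chi_0\in C^1$ is non-negative, non-zero and supported in $\{\chi=1\}$. This datum is non-constant, lies in $C^{1/2}$, and satisfies $E\cdot u_0=|u_0|$.

Let $t$ be small, and let $w\in W^{1,1}$ vanish outside $L_{2t}$. Integrating along the flow lines and averaging over $\sigma$ gives
$$\int_{\partial\Omega}E\cdot w=-\int_{L_{2t}}\zeta:\mathrm Dw,\qquad\zeta(x)=\big\langle J_\sigma(x)\,E(\pi_\sigma x)\otimes X_\sigma(x)\big\rangle.\tag{7.1}$$
Here $J_\sigma=1+O(\mathfrak d)$ is the inverse Jacobian, which does not depend on $\Lambda$.

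We claim that, if $t$ is fixed small and $\Lambda$ is large, then
$$|\zeta|\le1-\mathfrak d\quad\text{in }L_{2t}.\tag{7.2}$$
If $\chi(\pi_0x)\le\frac12$, then $|E(\pi_\sigma x)|\le\frac34+C\mathfrak d$, and (6.2) gives the claim. Otherwise, (6.1) shows that $\sigma\mapsto(\pi_\sigma x)_1$ has a derivative of size comparable to $\mathfrak d(x)$. The variance of $E(\pi_\sigma x)$ is then at least $c_1\min(1,\Lambda\mathfrak d)-C\mathfrak d^2$ for some $c_1>0$. By (6.2),
$$|\zeta|\le1-\frac{c_1}3\min(1,\Lambda\mathfrak d)+C\mathfrak d,$$
which proves (7.2).

The same change of variables and the Riemann–Lebesgue lemma show that $\zeta\to0$ pointwise on $L_{2t}\setminus L_t$ as $\Lambda\to\infty$. By dominated convergence, this also holds in $L^d$.

Now let $w\in W^{1,1}(\Omega,\mathbb R^n)$ be arbitrary, and let $\bar w$ be its mean over the connected set $\{\mathfrak d>t\}$. Let $\eta$ be a cutoff with values in $[0,1]$, equal to $1$ on $L_t$ and to $0$ outside $L_{2t}$. We apply (7.1) to $\eta(w-\bar w)$. Using $\int E=0$, (7.2) and the Sobolev–Poincaré inequality, we get for large $\Lambda$
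$$\begin{aligned}\int_{\partial\Omega}E\cdot w&\le\int_\Omega\eta(1-\mathfrak d)|\mathrm Dw|+C(t)\|\zeta\|_{L^d(L_{2t}\setminus L_t)}\int_{\{\mathfrak d>t\}}|\mathrm Dw|\\&\le\int_\Omega\Big(1-\tfrac12\min(\mathfrak d,t)\Big)|\mathrm Dw|.\end{aligned}$$
By strict approximation, the final bound extends to $w\in BV$. For non-constant $w$ it gives $\int_{\partial\Omega}E\cdot w<|\mathrm Dw|(\Omega)$, and therefore
$$\mathcal F(w)\ge|\mathrm Dw|(\Omega)+\int_{\partial\Omega}E\cdot(u_0-w)>\int_{\partial\Omega}|u_0|=\mathcal F(0).$$
Thus every minimizer is constant. ∎
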